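# Lifetime and higher resonances of doublon Bloch oscillations in the mass-imbalanced extended Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doublons in a tilted extended Fermi-Hubbard chain are known to become free at one value of the nearest-neighbor interaction $V$, to second order in $J/U$. Here we determine how long their Bloch oscillations (BOs) last in the full fermionic model. We prove a two-sided lifetime law for two doublons, and revival bounds with the same rate for any doublon number and for dressed states at any filling. At the known resonance the lifetime is of order $|U|^3/J^4$. We find a second resonance at the hopping ratio $J_\uparrow/J_\downarrow=\sqrt{2-\sqrt3}$ and a shifted $V$, where a strong tilt raises the lifetime to $|U|^5/J^6$. With correlated hopping of ratio $\sqrt2$, all fourth-order doublon interactions vanish. BOs of finite spatial amplitude then last for $(U/J)^4$ periods instead of $(U/J)^2$. All of these scalings are sharp.

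## I. INTRODUCTION

A particle in a tilted lattice has an equally spaced spectrum, the Wannier-Stark ladder, and therefore moves periodically [1]. These Bloch oscillations (BOs) have been observed in semiconductor superlattices and in optical lattices [2]. Interactions usually dephase them [3], and tuning the interaction to zero extends their lifetime greatly [4].

Strong interactions can also bind particles into pairs that perform BOs of their own [5]. Zhang, Jiang, and Li [6] studied several such doublons in the mass-imbalanced extended Fermi-Hubbard model. They showed that the second-order doublon interaction vanishes at $V=(J_\uparrow^2+J_\downarrow^2)/U$, and they simulated the resulting BOs of two and four doublons. Their analysis gives no lifetime, and they regard the mass imbalance as inessential. For other tilted chains, Ribeiro, Lazarides, and Haque [7] explained the decay of BOs near a free point by the perturbative splitting of the degenerate ladder, an idea that we use below. De Roeck *et al.* [8] proved that finitely many interacting particles in a tilted chain have pure point spectrum, which gives localization but not periodicity. The fourth-order Hamiltonian of the mass-imbalanced chain without $V$ or tilt was obtained by Grusha, Menteshashvili, and Japaridze [9].

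In this paper we find the lifetime of doublon BOs and the parameters that maximize its order. We show that (i) the lifetime is fixed, from above and below, by three explicit couplings and a sixth-order floor; (ii) in the model of Ref. [6], one particular mass ratio removes the leading obstruction at strong tilt; and (iii) one further parameter, a correlated hopping, removes it at every tilt considered. All results are analytical and asymptotic in $J/|U|$.

Section II presents the model and its effective Hamiltonian. Section III gives the lifetime law and the many-doublon bounds. Section IV describes the new resonances, and Sec. V concludes. The perturbative calculation and the error bounds are in the appendices.

## II. MODEL AND DOUBLON EFFECTIVE HAMILTONIAN

We consider the infinite chain

$$
H=H_J+U\sum_j n_{j\uparrow}n_{j\downarrow}+\frac V2\sum_j n_jn_{j+1}+F\sum_j j\,n_j ,\tag{1}
$$

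$$
H_J=-\sum_{j,\sigma}J_\sigma\left[\lambda+(1-\lambda)(n_{j\bar\sigma}-n_{j+1,\bar\sigma})^2\right]\left(c^\dagger_{j\sigma}c_{j+1,\sigma}+\mathrm{H.c.}\right),\tag{2}
$$

with $U<0$ and $J_\sigma>0$. A hop has amplitude $J_\sigma$ if it breaks or forms a doublon, and $\lambda J_\sigma$ otherwise. For $\lambda=1$ this is exactly the model of Ref. [6]. We write

$$
J^2=J_\uparrow^2+J_\downarrow^2,\qquad Q=J_\uparrow J_\downarrow,\qquad \epsilon=J/|U| .
$$

Fix any constant $\kappa\ge2$. We assume throughout that $\epsilon$ is sufficiently small and that

$$
1\le\lambda\le\kappa,\quad \frac1\kappa\le\frac{J_\uparrow}{J_\downarrow}\le1,\quad \left|V-\frac{J^2}{U}\right|\le\kappa\epsilon^4|U|,\quad \frac{\epsilon^2|U|}{\kappa}\le F\le\kappa\epsilon|U| .\tag{3}
$$

Thus $V$ is near the resonance of Ref. [6], and $F$ ranges from the doublon hopping scale, as in that work, up to $J$. Constants $C$ depend only on $\kappa$, and $A\asymp B$ means $C^{-1}B\le A\le CB$. A sum of local terms has *strength* $s$ if each term has norm at most $Cs$.

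In the doublon subspace every site is empty or doubly occupied. Let

$$
d_j^\dagger=c_{j\uparrow}^\dagger c_{j\downarrow}^\dagger,\qquad D_j=d_j^\dagger d_j,\qquad X_{ij}=d_i^\dagger d_j+d_j^\dagger d_i .
$$

A Schrieffer-Wolff transformation $e^GHe^{-G}$, with $G$ of finite range and strength $\epsilon$, decouples this subspace up to a remainder of strength $\epsilon^{13}|U|$. The effective Hamiltonian, derived in Appendix A, is $H_{\rm eff}=H_{\rm f}+R$, with

$$
H_{\rm f}=\sum_j\left[J_{\rm eff}X_{j,j+1}+(2Fj+\mu)D_j\right],\tag{4}
$$

$$
R=\sum_j\left[aD_jD_{j+1}+bD_jD_{j+2}+cX_{j,j+2}\right]+R_5+R_6+R_7 .\tag{5}
$$

Here $\mu$ is a constant, $J_{\rm eff}=(2Q/U)[1+O(\epsilon^2)]$, and

$$
a=2(V-V_*),\qquad b=-\frac{2\lambda^2(J^4-6Q^2)}{U^3},\qquad c=\frac{2(\lambda^2-2)Q^2}{U^3},\tag{6}
$$

$$
V_*=\frac{J^2}{U}+\frac{J^2F^2}{U^3}-\frac{3J^4+8(1-2\lambda^2)Q^2}{2U^3}.\tag{7}
$$

The remaining terms are translation invariant and of finite range.

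- $R_5$ has strength $\epsilon^4F$, and each of its terms changes the dipole moment $\sum_j jD_j$.
- $R_6$ has strength $\epsilon^6|U|$, and its terms act on at most four consecutive sites. It gives two doublons at distance three an interaction energy $g$. When $J^4=6Q^2[1+O(\epsilon^2)]$,
$$
g=-(4\lambda^4+4\lambda^2-5)\frac{J^6}{6U^5}\,[1+O(\epsilon^2)]\neq0 .\tag{8}
$$
- $R_7$ has strength $\epsilon^7|U|$.

In terms of Jordan-Wigner fermions $f_j$, the Hamiltonian $H_{\rm f}$ is quadratic. Its one-particle propagator has modulus $|\mathcal J_{j-k}(z\sin Ft)|$, where $\mathcal J_m$ is a Bessel function [10] and

$$
z=2|J_{\rm eff}|/F\le C
$$

is the amplitude of the breathing mode in lattice sites. At the Bloch period $T=\pi/F$, the operator $e^{-iH_{\rm f}T}$ is a pure phase at fixed doublon number. Any loss of the revival is therefore caused by $R$.

## III. DOUBLON BLOCH OSCILLATIONS

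We show that the revivals are controlled by the single rate

$$
\boxed{\;\Gamma=|a|+|b|+|c|\,z^2+\epsilon^6|U|\;}\tag{9}
$$

### A. Two-doublon lifetime

Define the lifetime $\tau$ as the first multiple $t$ of $T$ for which

$$
\inf_\psi|\langle\psi|e^{-iHt}|\psi\rangle|^2\le\tfrac12 ,
$$

where $\psi$ runs over normalized two-doublon states and $H$ is the full Hamiltonian (1). We prove that

$$
\tau=\frac{\pi}{2\Delta}\,[1+O(\epsilon)],\qquad \Delta\asymp\Gamma ,\tag{10}
$$

where $\Delta$ is the width of the spectrum of the integral operator $W$ constructed below.

*Averaging over a period.* On two doublons, $\|R\|\le C(\Gamma+|c|+\epsilon^4F)$. We have $\Gamma/F\le C\epsilon^2$ and $\epsilon^8F\le C\epsilon^3\Gamma$. Since $|c|\le C\epsilon^2|J_{\rm eff}|$, we also have

$$
c^2/F\le C\epsilon^2|c|z\le C\epsilon\,(|c|z^2+\epsilon^2|c|)\le C\epsilon\Gamma .
$$

Hence $\|R\|^2/F\le C\epsilon\Gamma$. The Dyson series over one period gives

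$$
e^{-iH_{\rm eff}T}=e^{-2i\mu T}e^{-i\bar RT}+O(T^2\|R\|^2),\qquad \bar R=\frac1T\int_0^Te^{iH_{\rm f}t}Re^{-iH_{\rm f}t}\,dt .
$$

Adding these errors over successive periods and using Eq. (B1), we obtain at multiples of $T$

$$
\|e^{-iHt}\psi-e^{-2i\mu t}e^{-i\bar Rt}\psi\|\le C\epsilon\,(1+\Gamma t).\tag{11}
$$

*The averaged interaction.* We use the states $|K,r\rangle=\sum_je^{iK(j+r/2)}d_j^\dagger d_{j+r}^\dagger|\mathrm{Vac}\rangle$, with $r\ge1$. The hopping term of $H_{\rm f}$ equals $4J_{\rm eff}\cos(K/2)\,x$, where $x=\frac12\sum_r(|r\rangle\langle r+1|+\mathrm{H.c.})$.

We diagonalize $x$ on $[-1,1]$ with the measure $(2/\pi)\sqrt{1-x^2}\,dx$. The state $|r\rangle$ becomes the Chebyshev polynomial $u_r(x)$ of degree $r-1$, with $u_1=1$, $u_2=2x$ and $u_3=4x^2-1$. The tilt shifts $K$ to $K-4Ft$. Up to a constant phase, the free evolution of the relative coordinate is therefore

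$$
\exp\{izx[\sin(K/2)-\sin\theta]\},\qquad \theta=K/2-2Ft .
$$

In one period $\theta$ covers an interval of length $2\pi$.

Next we split $R$ into the operator quadratic in $f_j$ that agrees with $R$ on one doublon, and a two-body remainder. The quadratic part averages to a constant, because each momentum sweeps the whole Brillouin zone. A two-body process with amplitude $w$ that takes $r'$ to $r$ and changes the dipole moment by $m$ acts as $we^{-im\theta}|r\rangle\langle r'|$. Averaging over $\theta$ gives

$$
\bar R(K)=\text{const}+e^{-izx\sin(K/2)}\,W\,e^{izx\sin(K/2)},
$$

where $W$ is independent of $K$ and has the kernel

$$
W(x,y)=\sum_{\rm processes}w\,u_r(x)\,u_{r'}(y)\,\mathcal J_m\big(z(x-y)\big).\tag{12}
$$

The couplings $a$ and $b$ are processes with $m=0$ and $r=r'=1,2$. For the coupling $c$ we use

$$
X_{j,j+2}=f_j^\dagger f_{j+2}+f_{j+2}^\dagger f_j+2D_{j+1}X_{j,j+2}.
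$$

The last term is a process with $w=2c$, $r=r'=1$ and $m=\pm2$. The term $R_5$ has only $m\ne0$, so it contributes $O(z\epsilon^4F)=O(\epsilon^6|U|)$. Altogether,

$$
W(x,y)=(a+4bxy)\,\mathcal J_0\big(z(x-y)\big)+4c\,\mathcal J_2\big(z(x-y)\big)+O(\epsilon^6|U|).\tag{13}
$$

*Size of $W$.* Equation (13) gives $\|W\|\le C\Gamma$. For the reverse inequality, take any sequence of parameters satisfying Eq. (3) with $\epsilon\to0$. By Eq. (12), the kernels $W/\Gamma$ and their first derivatives are bounded. Along a subsequence they converge uniformly, and

$$
z\to z_0,\qquad (a,\,b,\,cz^2,\,\epsilon^6|U|)/\Gamma\to(\alpha,\beta,\gamma,\delta),\qquad |\alpha|+|\beta|+|\gamma|+\delta=1 .
$$

It suffices to show that the limiting kernel is nonzero.

If $\delta=0$, the limit is

$$
(\alpha+4\beta xy)\,\mathcal J_0\big(z_0(x-y)\big)+4\gamma z_0^{-2}\mathcal J_2\big(z_0(x-y)\big),
$$

where the last term means $\gamma(x-y)^2/2$ if $z_0=0$. Vanishing at $x=y$ would force $\alpha=\beta=0$. Vanishing elsewhere would then force $\gamma=0$, which is impossible.

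If $\delta>0$, then $b=O(\epsilon^6|U|)$, so Eq. (8) applies. At $x=y$ only processes with $m=0$ survive. Apart from $R_7$, they all have $r,r'\le3$. Thus $W(x,x)$ is a polynomial of degree four with leading coefficient $16g$, up to $O(\epsilon^7|U|)$. Since $|g|\asymp\epsilon^6|U|\asymp\Gamma$, the limit is again nonzero.

This proves $\|W\|\asymp\Gamma$. The operator $W$ is compact, so its spectrum contains zero and $\|W\|\le\Delta\le2\|W\|$.

*The lifetime.* The spectrum of $e^{-i\bar Rt}$ lies on an arc of angle $\Delta t$ and contains both ends. The expectation values of this operator are dense in the convex hull of its spectrum. For $\Delta t\le\pi$, their modulus therefore has infimum $\cos(\Delta t/2)$. Together with Eq. (11) and $T\Delta\le C\epsilon^2$, this proves Eq. (10).

The same scale governs the initial state $d_j^\dagger d_{j+1}^\dagger|\mathrm{Vac}\rangle$ of Ref. [6] when $z\asymp1$. Integration over $K$ shows that its revival amplitude is $\mathrm{Tr}(\varrho\,e^{-iWt})$, with $\varrho(x,y)=\mathcal J_0(z(x-y))$, up to a phase and the error (11).

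A null vector of $\varrho$ would be a compactly supported function whose Fourier transform vanishes on an interval, so none exists. The limits of $W/\Gamma$ are compact and nonzero, hence not multiples of the identity. The variance of $W$ in $\varrho$ is therefore $\asymp\Gamma^2$. For small $\Gamma t$, the revival probability of this state falls by an amount $\asymp\Gamma^2t^2$, up to $O(\epsilon)$.

### B. Revivals for many doublons

The rate $\Gamma$ also bounds the dephasing of any number of doublons. For every normalized state $\psi$ of $N$ doublons and every $t\ge0$,

$$
\|e^{-iHt}\psi-e^{-iH_{\rm f}t}\psi\|\le CN(\epsilon+\Gamma t).\tag{14}
$$

At finite density we use local observables. Let $\rho$ be any state of the doublon subspace, at any filling, and prepare the dressed state $e^{-G}\rho\,e^{G}$. The dressing changes local expectation values only by $O(\epsilon)$. Let $O$ be a number-conserving operator built from $d_j$ and $d_j^\dagger$ on a finite interval. Then

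$$
\big|\langle O(t)\rangle-\langle O(t)\rangle_{\rm f}\big|\le C_O(\epsilon+\Gamma t).\tag{15}
$$

The first average evolves the dressed state with $H$. The second evolves $\rho$ with $H_{\rm f}$ and is exactly periodic. The constant $C_O$ depends only on $O$ and $\kappa$.

Both bounds are proved in Appendix B. They cover densities, density correlations and currents. By Eq. (10), the order of $\Gamma$ in Eq. (14) cannot be reduced.

## IV. HIGHER RESONANCES

Equations (6), (9) and (10) reduce the search for long-lived BOs to the zeros of $a$, $b$ and $c$. The results are as follows.

| Tuning | Tilt | Lifetime $\tau\asymp$ |
|---|---|---|
| $\lambda=1$, any $V$ and masses in Eq. (3) | $z\asymp1$ | $\lvert U\rvert^3/J^4$ |
| Any fixed mass ratio with $J^4\ne6Q^2$ | any | $\lvert U\rvert^3/J^4$ |
| $\lambda=1$, $V=V_*$, $J^4=6Q^2$ | any | $\lvert U\rvert^5F^2/J^8$ |
| $\lambda=\sqrt2$, $V=V_*$, $J^4=6Q^2$ | any | $\lvert U\rvert^5/J^6$ |

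In the second row the constants also depend on the chosen ratio.

*The known resonance.* For $\lambda=1$ the coupling $c=-2Q^2/U^3$ never vanishes. BOs with $z\asymp1$ therefore last for $\tau/T\asymp(U/J)^2$ periods, however $V$ and the masses are tuned within Eq. (3).

For the parameters $U=-10$, $J_\downarrow=1$, $J_\uparrow=0.1$ and $V=-0.101$ of Ref. [6], Eq. (6) gives $a\approx-3.0\times10^{-3}$ and $b\approx1.9\times10^{-3}$. These are about 15% and 10% of $|J_{\rm eff}|$. The corrected resonance lies at $V_*\approx-0.0995$.

*The double resonance.* The coupling $b$ has two sources, fourth-order hopping and the shift of the virtual energies by $V$. Near $V=J^2/U$ they have the same order, and they cancel when $J^4=6Q^2$, that is,

$$
\frac{J_\uparrow}{J_\downarrow}=\sqrt{2-\sqrt3}\approx0.518 .\tag{16}
$$

This condition is independent of $\lambda$, and it excludes equal masses. For $\lambda=1$, the coupling $a$ vanishes simultaneously at

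$$
V=\frac{J^2}{U}+\frac{J^2F^2}{U^3}-\frac{5J^4}{6U^3}.
$$

Only $c$ remains at fourth order, and the tilt suppresses its effect by $z^2$. In the unmodified model of Ref. [6], the lifetime thus grows by a factor of order $z^{-2}$ and reaches $|U|^5/J^6$ at $F\asymp J$.

The spatial amplitude is then small, but the BOs remain of order one in the doublon coherence. In a translation-invariant state, $\langle d_{j+1}^\dagger d_j\rangle_{\rm f}$ rotates as $e^{2iFt}$ with constant modulus, and Eq. (15) applies to it.

*The triple resonance.* All three couplings vanish at exactly one point,

$$
\lambda=\sqrt2,\qquad \frac{J_\uparrow}{J_\downarrow}=\sqrt{2-\sqrt3},\qquad V=\frac{J^2}{U}+\frac{J^2F^2}{U^3}+\frac{J^4}{2U^3}.\tag{17}
$$

There $\Gamma=J^6/|U|^5$ for every tilt in Eq. (3). BOs with $z\asymp1$ last for $\tau/T\asymp(U/J)^4$ periods. The interaction $g\simeq-19J^6/(6U^5)$ prevents any further gain in order.

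This scaling tolerates relative errors $O(\epsilon^2)$ in $\lambda$ and in the mass ratio, provided that $V-V_*=O(\epsilon^6|U|)$. By Eq. (10), these tolerances are also necessary when $z\asymp1$.

The hopping (2) arises when the on-site interaction is modulated as $U+U_1\cos\omega t$. In the high-frequency limit, hops that change the doublon number are multiplied by $\mathcal J_0(U_1/\omega)$ [11]. The corresponding effect has been observed for bosons [12]. Hence $\lambda=1/\mathcal J_0(U_1/\omega)$, and Eq. (17) requires $U_1/\omega\approx1.13$. Our bounds concern the static Hamiltonian (1) and do not include finite-frequency corrections.

## V. CONCLUSION

We have determined the lifetime of doublon BOs near the free-doublon resonance of the extended Fermi-Hubbard chain, with matching upper and lower bounds. The second-order resonance gives a lifetime of order $|U|^3/J^4$. At the mass ratio (16) and a shifted $V$, this rises to $|U|^5/J^6$, either through a strong tilt or through correlated hopping. Mass imbalance is necessary for this gain.

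The constants in the bounds have not been optimized. At finite density we have treated dressed initial states only. The proof relies on the Jordan-Wigner transformation, and it makes no claim about the square lattice.

## APPENDIX A: DERIVATION OF THE EFFECTIVE HAMILTONIAN

We follow the recursive scheme of Ref. [13], treating $J_\sigma$, $V$ and $F$ as perturbations of the on-site interaction $H_U$.

At each degree $n\le12$, let $A_m$ be the part of the transformed Hamiltonian that changes the doublon number by $m\neq0$. Adding $\sum_mA_m/(mU)$ to $G$ removes it. All terms generated in this way are nested commutators with connected support. The commutator of the tilt with a local number-conserving operator is bounded and independent of position. The result is

$$
e^GHe^{-G}=H'+E ,\tag{A1}
$$

where $H'$ has finite range and conserves the number of singly occupied sites, and $E$ contains the degrees above 12. The restriction of $H'$ to the doublon subspace is $H_{\rm eff}$.

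Assign weight 1 to $J_\sigma$ and $F$, and weight 2 to $V$. A term of weight $n$ has strength $\epsilon^n|U|$. In the doublon subspace every bond is crossed an even number of times, so each bond involved costs weight at least 2. Terms of weight at most 5 therefore act on at most three sites, and those of weight 6 on at most four. Terms of weight 6 go into $R_6$, and higher ones into $R_7$.

We use three further facts.

(a) Reflection reverses $F$ and leaves the rest of $H$ unchanged.

(b) The map $c_{j\sigma}\to(-1)^jc_{j\sigma}^\dagger$ does the same, up to a chemical potential and a constant. It sends $D_j\to1-D_j$ and fixes $X_{ij}$.

(c) A diagonal matrix element in which each bond is crossed at most twice involves at most one species on each bond. It can be computed in the model where only that species may cross the bond. There, the number of fermions of the other species to the left of each bond is conserved. No two doublon configurations are then coupled, so ordinary nondegenerate perturbation theory applies.

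*Two hops.* By (c), the diagonal terms are

$$
J^2\sum_j\left[\frac{D_j(1-D_{j+1})}{U-F-V(\frac12+\eta_j)}+\frac{D_{j+1}(1-D_j)}{U+F-V(\frac12-\eta_j)}\right],\qquad \eta_j=D_{j+2}-D_{j-1}.
$$

Through weight 4, the part even in $F$ is

$$
J^2\left(\frac1U+\frac{F^2}{U^3}+\frac V{2U^2}\right)\sum_j(D_j-D_{j+1})^2+\frac{2J^2V}{U^2}\sum_j(D_jD_{j+2}-D_jD_{j+1}).\tag{A2}
$$

The corresponding off-diagonal terms are $X_{j,j+1}$ times an affine function of $D_{j-1}$ and $D_{j+2}$. By (b), this function is constant, so these terms only contribute to $J_{\rm eff}$.

*Four hops.* Let $H_J^\pm$ and $H_J^0$ be the parts of $H_J$ that change the doublon number by $\pm1$ and $0$. At $V=F=0$, fourth-order degenerate perturbation theory gives [13]

$$
U^3H^{(4)}=H_J^+(H_J^0)^2H_J^-+\tfrac12(H_J^+)^2(H_J^-)^2-(H_J^+H_J^-)^2 .
$$

In the doublon subspace,

$$
H_J^+H_J^-=\sum_jh_j,\qquad h_j=J^2(D_j-D_{j+1})^2+2QX_{j,j+1}.
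$$

The middle term of $U^3H^{(4)}$ equals $\sum_{|j-k|\ge2}h_jh_k$ and cancels the disconnected part of the last term. Hence

$$
U^3H^{(4)}=\sum_j\left[M_j^\dagger M_j-\{h_j,h_{j+1}\}-h_j^2\right],
$$

where $M_j$ is the part of $H_J^0H_J^-$ that leaves single fermions at $j$ and $j+2$.

Consider one doublon on three sites, labeled 1, 2, 3. The intermediate states are $(\uparrow,0,\downarrow)$ and $(\downarrow,0,\uparrow)$, and

$$
M=\lambda\begin{pmatrix}J_\downarrow^2&2Q&J_\uparrow^2\\ J_\uparrow^2&2Q&J_\downarrow^2\end{pmatrix},\qquad
\{h_1,h_2\}=\begin{pmatrix}0&2QJ^2&4Q^2\\2QJ^2&2J^4&2QJ^2\\4Q^2&2QJ^2&0\end{pmatrix}.
$$

By (b), the same matrices $M^\dagger M$ and $\{h_1,h_2\}$ describe one hole. Both vanish on the empty and the full state. Therefore

$$
\begin{aligned}
M^\dagger M-\{h_1,h_2\}={}&(4\lambda^2Q^2-J^4)\left[(D_1-D_2)^2+(D_2-D_3)^2\right]\\
&+\left[(1+\lambda^2)J^4-6\lambda^2Q^2\right](D_1-D_3)^2\\
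&+2(\lambda^2-1)QJ^2(X_{12}+X_{23})+2(\lambda^2-2)Q^2X_{13}.
\end{aligned}\tag{A3}
$$

Also $h_j^2=(J^4+4Q^2)(D_j-D_{j+1})^2+4QJ^2X_{j,j+1}$. For $\lambda=1$, these coefficients agree with the uniform case of Eqs. (10)–(13) of Ref. [9], after the usual mapping of doublons to spins.

We now add the bare term $2V\sum_jD_jD_{j+1}$ and use $(D_i-D_j)^2=D_i+D_j-2D_iD_j$. The coupling $c$ is read off from Eq. (A3). The coefficients of $D_jD_{j+1}$ and $D_jD_{j+2}$ are, respectively,

$$
2V-\frac{2J^2}U-\frac{2J^2F^2}{U^3}-\frac{3J^2V}{U^2}+\frac{6J^4+8(1-2\lambda^2)Q^2}{U^3},
$$

$$
\frac{2J^2V}{U^2}-\frac{2(1+\lambda^2)J^4-12\lambda^2Q^2}{U^3}.
$$

Replacing $V$ by $J^2/U$ in the terms $J^2V/U^2$ changes them by $O(\epsilon^6|U|)$, which we include in $R_6$. This gives Eqs. (6) and (7).

*Terms odd in $F$.* Up to weight 5 these are of the types $J^2F$, $J^2F^3$, $J^2VF$ and $J^4F$. By (a), they are odd under reflection.

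On three sites, an operator that conserves doublon number and dipole moment is diagonal. Its translation-invariant sum is a combination of $\sum D_j$, $\sum D_jD_{j+1}$, $\sum D_jD_{j+2}$ and $\sum D_jD_{j+1}D_{j+2}$. All four are even under reflection, so the dipole-conserving part vanishes.

The types $J^2F$ and $J^2F^3$ act on one bond. The only real off-diagonal term there is $X_{j,j+1}$, which is also even, so these types vanish entirely. The other two form $R_5$, of strength $\epsilon^4F$.

*The coupling $g$.* Place doublons on sites 0 and 3. A weight-6 term that involves both must use all three bonds between them. Each bond then carries either two hops or one factor of $V$, so (c) applies. There are three contributions.

(1) The same species $\sigma$ crosses all three bonds. This is a free-fermion problem, with potentials $v_0=v_3=U$, $v_1=v_2=0$ and bond amplitudes $t_1,t_2,t_3$. From the determinant of the tridiagonal one-particle matrix, the total shift of the levels near $U$ is

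$$
-\operatorname*{Res}_{w=U}\ln(1-p_1-p_2-p_3+p_1p_3),\qquad p_i=\frac{t_i^2}{(w-v_{i-1})(w-v_i)} .
$$

The term containing each $t_i^2$ once is $\operatorname{Res}\,p_1p_2p_3=-4\lambda^2J_\sigma^6/U^5$. For a single doublon, $v_3=0$ and $t_3=\lambda J_\sigma$, which gives $\lambda^4J_\sigma^6/U^5$. Subtracting this twice and summing over $\sigma$ yields

$$
-(4\lambda^2+2\lambda^4)\,J^2(J^4-3Q^2)/U^5 .
$$

(2) Species $\sigma$ crosses the first two bonds and $\bar\sigma$ crosses the third. We compare with two independent particles, whose energy has no term involving all three bonds. The two problems differ only in the paths on which both mobile fermions meet at site 2.

The $\bar\sigma$ fermion can hop before, between or after the two hops of the $\sigma$ fermion. Including the first two energy denominators, these three orders have total amplitude of modulus $(\frac12+\frac12+\lambda^2)J_\sigma^2J_{\bar\sigma}/U^2$. The meeting state has denominator $U$. For independent particles the amplitude is $(\frac12+\frac12+1)\lambda J_\sigma^2J_{\bar\sigma}/U^2$, and the denominator is $2U$. The difference in energy is

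$$
\left[(1+\lambda^2)^2-2\lambda^2\right]J_\sigma^4J_{\bar\sigma}^2/U^5 .
$$

Summing over $\sigma$ and the mirror process gives $2(1+\lambda^4)J^2Q^2/U^5$. If the middle bond carries a species different from both outer bonds, no fermion can cross it.

(3) One bond carries $V$. On the middle bond, $\frac V2\langle n_1n_2\rangle$ gives $VJ^4/(2U^4)$. On the last bond, $V\langle n_2\rangle$ gives $V\lambda^2(J^4-2Q^2)/U^4$, and the first bond gives the same. Terms with two factors of $V$ vanish, because sites 1 and 2 cannot both be reached with a single active bond.

The sum is

$$
g=\frac{J^2\left[2(1+\lambda^4)Q^2-(4\lambda^2+2\lambda^4)(J^4-3Q^2)\right]}{U^5}+\frac{V\left[\frac12J^4+2\lambda^2(J^4-2Q^2)\right]}{U^4}.
$$

At $V=J^2/U$ and $J^4=6Q^2$, this equals $(5-4\lambda^2-4\lambda^4)J^2Q^2/U^5$, which gives Eq. (8).

## APPENDIX B: ERROR BOUNDS FOR THE TIME EVOLUTION

The control of Schrieffer-Wolff remainders by local norms follows Ref. [14]. We extend "strength $s$" to sums $A=\sum_{j,\ell}A_{j,\ell}$ in which $A_{j,\ell}$ acts within distance $\ell$ of $j$ and $\|A_{j,\ell}\|\le Cse^{-\ell}$. All our local terms conserve particle number and annihilate the empty lattice. We need two elementary properties.

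First, a Hermitian $A_{j,\ell}$ satisfies $\pm A_{j,\ell}\le\|A_{j,\ell}\|\sum_{|k-j|\le\ell}n_k$. Hence $\|A\|\le CNs$ on states with $2N$ fermions.

Second, let $Y$ have finite range and small strength $s$. Its $k$-fold commutator with a local operator has range $O(k)$ and relative norm at most $k!\,(Cs)^k$. Conjugating a finite-range sum by $e^Y$ therefore preserves its strength up to a constant.

*Reduction to $H_{\rm eff}$.* Taylor's formula with integral remainder and the second property show that $E$ in Eq. (A1) has strength $\epsilon^{13}|U|$. The first property and Duhamel's formula then give, for $N$ doublons,

$$
\|e^{-iHt}\psi-e^{-iH_{\rm eff}t}\psi\|\le CN(\epsilon+\epsilon^{13}|U|t).\tag{B1}
$$

For Eq. (15) we may assume $\Gamma t\le1$, since the bound is trivial otherwise. Then $|U|t\le\epsilon^{-6}$. The dressed expectation value equals that of $e^GOe^{-G}=O+O(\epsilon)$ in $\rho$, evolved with $H'+E$.

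We use the Lieb-Robinson bound [15]. Under arbitrary on-site terms and finite-range terms of strength $|U|$, it states that

$$
\|[A,O(t)]\|\le C_O\|A\|\,e^{C|U|t-l}
$$

for an even local operator $A$ at distance $l$ from $O$. Summing over the terms of $E$ shows that dropping $E$ costs at most

$$
C_O\,\epsilon^{13}|U|t\,(1+|U|t)\le C_O\,\epsilon .
$$

The remaining evolution stays in the doublon subspace and is generated by $H_{\rm eff}$.

*Removal of dipole-changing terms.* Let $A=\sum_{m\ne0}A_m$ be Hermitian, of finite range and of strength $s$, where $A_m$ changes the dipole moment by $m$. The operator $Y_A=\sum_mA_m/(2Fm)$ is anti-Hermitian and has strength $s/F$. It satisfies

$$
A=[H_{\rm f},Y_A]+A',\qquad A'=-J_{\rm eff}\sum_j[X_{j,j+1},Y_A].
$$

The operator $A'$ has strength $zs$ and changes the dipole moment by $m\pm1$.

Applied once to $R_5$, this leaves a term of strength $z\epsilon^4F\le C\epsilon^6|U|$. Applied to $c\sum_jX_{j,j+2}$, which has $m=\pm2$, it leaves only $m=\pm1,\pm3$. It can therefore be applied again, leaving strength $|c|z^2$. Thus

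$$
R=[H_{\rm f},Y]+R' ,
$$

with $Y$ of strength $\epsilon^2$ and $R'$ of strength $\Gamma$, both of finite range. Integrating the commutator gives the exact identity

$$
e^Y(H_{\rm f}+R)e^{-Y}=H_{\rm f}+R'',\qquad R''=\int_0^1e^{sY}\big(R'+s[Y,R]\big)e^{-sY}ds .\tag{B2}
$$

Since $R$ has strength $\epsilon^4|U|$, the commutator $[Y,R]$ has strength $\epsilon^6|U|\le\Gamma$. Hence $R''$ has strength $\Gamma$.

*Proof of Eq. (14).* On $N$ doublons, $\|Y\|\le CN\epsilon^2$ and $\|R''\|\le CN\Gamma$. Duhamel's formula applied to Eq. (B2), together with Eq. (B1), gives Eq. (14).

*Proof of Eq. (15).* The observable $O$ is an even polynomial in the fermions $f_j$ and $f_j^\dagger$ on a finite interval. The free propagator obeys

$$
|\mathcal J_n(z\sin Ft)|\le\frac{(z/2)^{|n|}}{|n|!}
$$

at all times. Therefore $O_{\rm f}(t)=e^{iH_{\rm f}t}Oe^{-iH_{\rm f}t}$ is a sum of local terms that decay faster than exponentially away from that interval, uniformly in $t$. It follows that

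$$
\|[Y,O_{\rm f}(t)]\|\le C_O\epsilon^2,\qquad \|[R'',O_{\rm f}(t)]\|\le C_O\Gamma .
$$

Equation (B2) and Duhamel's formula now give

$$
\|e^{iH_{\rm eff}t}Oe^{-iH_{\rm eff}t}-O_{\rm f}(t)\|\le C_O(\epsilon^2+\Gamma t).
$$

Combined with the reduction to $H_{\rm eff}$, this proves Eq. (15).
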